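\documentclass[a4paper]{amsart}
\usepackage[a4paper,width=16cm,left=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{On the optimal configuration of four Aharonov-Bohm poles on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state energy of the Aharonov-Bohm operator on the round sphere with four poles of half-integer circulation, as a function of the position of the poles. We prove that it is maximal exactly at the vertices of a regular tetrahedron, that it has no other local maximum, and that the deficit is comparable to the distance from the regular tetrahedra. The maximal value is expressed through the energy of the tetrahedral partition of the sphere. A second variation argument shows that the ground state is at least triple at a local maximum, and a transplantation to an annulus shows that it is triple only for the regular tetrahedron. Near the optimal configurations, the upper bound holds for poles of any circulation.
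\end{abstract}

\maketitle

{\footnotesize {\bf Keywords.} Aharonov-Bohm operators, eigenvalue optimization, multiple eigenvalues, $\Z/2$ eigenfunctions.}

\section{Introduction}

Results on quantitative spectral stability, such as those of Felli, Noris and Siclari \cite{FNS}, describe Aharonov-Bohm eigenvalues near a given configuration of poles or near a collision. Behind them lies a global question: which configurations are extremal? In this paper we answer it for the first eigenvalue, in the case of four poles of half-integer circulation on the unit sphere $\Sp\subset\R^3$.

Let $\mc C$ be the set of the $4$-tuples $a=(a^1,\dots,a^4)$ of distinct points of $\Sp$, and let $M_a:=\Sp\setminus\{a^1,\dots,a^4\}$. For $\rho\in\R^4$ with $\sum_j\rho^j=0$, the Aharonov-Bohm potential with poles $a^j$ and circulations $\rho^j$ is the closed $1$-form on $M_a$ given by
\[
\mc A_a^\rho:=\sum_{j=1}^4\rho^j\,d\arg(z-z_j),
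\]
where $z$ is a stereographic coordinate and $z_j=z(a^j)\in\C$. We consider the eigenvalue problem
\begin{equation}\label{eq:AB}
(i\nabla+\mc A^\rho_a)^2u=\la u\quad\text{in }M_a .
\end{equation}
By gauge invariance, its spectrum depends on the circulations only modulo integers.

In planar domains, the critical points of the eigenvalues as functions of a pole are studied in \cite{NT,BNNNT,AF}, and multiple eigenvalues in \cite{AN}. Continuity through collisions is proved in \cite{Le}, and expansions for many colliding poles are obtained in \cite{FNOS,FNS}. Half-integer circulations play a special role because of their relation to spectral minimal partitions \cite{BNHHO,HHO}. On the sphere this relation is used in \cite{HHOT}, with two antipodal poles, to find the minimal $3$-partition.

For half-integer circulations, the solutions of \eqref{eq:AB} are also the $\Z/2$ eigenfunctions of Taubes and Wu \cite{TW1,TW2}, who study the eigenvalues as functions on the configuration space. Their critical points provide models for singularities of $\Z/2$ harmonic forms; see \cite{CH,HHS} for existence and rigidity. The optimal placement of two poles on the sphere has been found by Michetti, Provenzano and Savo \cite{MPS}: the poles are antipodal, and the extremal problem has a rotational symmetry. We are not aware of a result identifying the optimal configuration on the sphere for more than two poles. The number of half-integer poles is necessarily even, so four is the first such case.

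In Theorem \ref{t:max} we prove that the optimal configuration is the regular tetrahedron. Two difficulties have to be overcome. The extremal eigenvalue and eigenfunctions are not explicit, so we have no sharp test function. Moreover, the eigenvalue is not differentiable at its maximum, and the first order conditions for a multiple eigenvalue do not by themselves identify it.

We first prove that the ground state is at most double unless the poles form a regular tetrahedron (Theorem \ref{t:mult}). To this aim we fold the sphere along a great circle through two poles. Unless the reflection exchanges the two other poles, the folded problem is isospectral to a problem \emph{without poles} on an annulus or on discs, to which a nodal argument in the spirit of \cite{HHOO} applies. Isospectrality with mixed problems is used in \cite{JLNP,BNHHO} for configurations having a symmetry; here no symmetry is assumed. The closest rigidity statement known to us is the classification of homogeneous $\Z/2$ harmonic models of degree in $(1,2)$ in \cite[Proposition 3.10]{GR}, based on results of Chen. We do not use it.

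We then prove that the ground state is at least triple at a local maximum. Otherwise, the first order conditions, derived as for extremal metrics \cite{EI}, select an orientation at each pole. We turn the infinitesimal rotations of the sphere by a right angle at each pole, according to these orientations, and find that the second variation has zero trace on the resulting directions. Averaging a second variation over directions generated by symmetries is an idea found in \cite{LS}. In our case it forces a coefficient in the expansion of the eigenfunction to vanish at the poles, and this leads to a contradiction.

For general circulations we obtain the bound only in a neighbourhood of the regular tetrahedra (Theorem \ref{t:any}). The global problem for general circulations, and the problem for six or more poles, remain open.

The results are stated in Section \ref{s:main}. Section \ref{s:prel} contains a real formulation of the problem, the first variation formula and a rough upper bound. Section \ref{s:mult} deals with the multiplicity and Section \ref{s:second} with the second variation. In Section \ref{s:tetra} we describe the tetrahedral configuration and complete the proofs.

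\section{Statement of the main results}\label{s:main}

We consider the Friedrichs extension of the operator in \eqref{eq:AB}, whose first eigenvalue is
\[
\la_1^\rho(a):=\inf_{u\in C_c^\infty(M_a,\C)\setminus\{0\}}\frac{\int_{\Sp}|(i\nabla+\mc A_a^\rho)u|^2\,dS}{\int_{\Sp}|u|^2\,dS}.
\]
If $\rho^j\in\frac12+\Z$ for all $j$, we simply write $\la_1(a)$.

Let $\mc T\subset\mc C$ be the set of the configurations formed by the vertices of a regular tetrahedron, and let $\dist$ be the distance in $(\Sp)^4$. The geodesic edges of a regular tetrahedron divide $\Sp$ into four equilateral triangles with angles $2\pi/3$. We write the first Dirichlet eigenvalue of such a triangle as $\beta(\beta+1)$, with $\beta>0$, and we define
\[
\Lambda:=\beta(\beta-1).
\]
The computation in \cite{DS} gives $\beta(\beta+1)=5.1591\ldots$, so that $\Lambda=1.5076\ldots$. No numerical value is used in the proofs.

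Our main result is the following.

\begin{theorem}\label{t:max}
For every $a\in\mc C$ we have
\[
\la_1(a)\le\Lambda,
\]
with equality if and only if $a\in\mc T$. The function $\la_1$ has no local maximum point in $\mc C\setminus\mc T$. Furthermore, there exists $C>0$ such that
\begin{equation}\label{eq:stab}
C^{-1}\dist(a,\mc T)\le\Lambda-\la_1(a)\le C\dist(a,\mc T)\quad\text{for all }a\in\mc C.
\end{equation}
\end{theorem}

The optimal configurations are also characterized by the degeneracy of the ground state.

\begin{theorem}\label{t:mult}
The multiplicity of $\la_1(a)$ is $3$ if $a\in\mc T$, and at most $2$ if $a\in\mc C\setminus\mc T$.
\end{theorem}

Near $\mc T$, nothing can be gained by changing the circulations.

\begin{theorem}\label{t:any}
There exist $c,\e_0>0$ such that
\[
\la_1^\rho(a)\le\Lambda-c\dist(a,\mc T)
\]
for every $a\in\mc C$ with $\dist(a,\mc T)<\e_0$ and every $\rho\in\R^4$ with $\sum_j\rho^j=0$.
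\end{theorem}

\section{Preliminaries}\label{s:prel}

\subsection{An equivalent real eigenvalue problem}
Let $\mc I_a$ be the flat Euclidean line bundle on $M_a$ with monodromy $-1$ around each pole. Its sections are the odd functions on the double cover of $\Sp$ branched at the poles. Let $H_a$ be the space of the sections $u$ with $u,\nabla u\in L^2$. Since points have zero capacity, smooth sections with compact support in $M_a$ are dense in $H_a$.

For half-integer circulations, a gauge transformation turns \eqref{eq:AB} into
\begin{equation}\label{eq:real}
-\Delta u=\la u,\qquad u\in H_a\otimes\C,
\end{equation}
see \cite{HHOO}. The spectrum is discrete and positive. We denote by $E(a)\subset H_a$ the real eigenspace of $\la_1(a)$; its dimension is the multiplicity of $\la_1(a)$. Solutions of \eqref{eq:real} are real analytic in $M_a$.

Let $\la^D$ denote the first Dirichlet eigenvalue of an open subset of $\Sp$. If $\Gamma$ is a compact connected set containing the poles, then $\mc A_a^\rho$ is exact outside $\Gamma$, and so
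\begin{equation}\label{eq:cut}
\la_1^\rho(a)\le\la^D(\Sp\setminus\Gamma).
\end{equation}
For half-integer circulations, \eqref{eq:cut} also holds if $\Gamma$ is the union of a compact connected set containing $a^1,a^2$ and of one containing $a^3,a^4$, because $\mc I_a$ is then trivial outside $\Gamma$.

\subsection{Asymptotics of eigenfunctions at the poles}
By a \emph{coordinate at} $a^j$ we mean a stereographic coordinate $\z$, of either orientation, which vanishes at $a^j$ and in which the metric is $(1+|\z|^2/4)^{-2}|d\z|^2$. It identifies $T_{a^j}\Sp$ with $\C$, and sections near $a^j$ with odd functions of $\z^{1/2}$.

By separation of variables, a complex section of finite energy solving $-\Delta u=\la u$ near $a^j$ has the form
\begin{equation}\label{eq:series}
u=\sum_{n\ge0}\big(p_n\z^{n+1/2}+p_n'\bar\z^{n+1/2}\big)F_n(|\z|^2),
\end{equation}
where $F_n$ is analytic, depends analytically on $\la$, and satisfies $F_n(0)=1$. In particular
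\begin{equation}\label{eq:exp}
u=c_j(u)\z^{1/2}+b_j(u)\bar\z^{1/2}+d_j(u)\z^{3/2}+e_j(u)\bar\z^{3/2}+O(|\z|^{5/2}).
\end{equation}
All such expansions can be differentiated. If $u$ is real, then $b_j=\bar c_j$ and $e_j=\bar d_j$. Replacing $\z$ with $\bar\z$ exchanges $c_j$ with $b_j$ and $d_j$ with $e_j$.

Killing fields, and gradients of restrictions of linear functions, are conformal. Hence they can be written as $X=X^\z\partial_\z+\overline{X^\z}\partial_{\bar\z}$, with $X^\z$ holomorphic in $\z$.

\subsection{The first variation}
Fix $a\in\mc C$ and a coordinate at each pole. For $s\in\C^4$, let $Y_s:=\sum_j\eta_jY_s^j$. Here $Y^j_s$ is the Killing field with axis orthogonal to $a^j$ and value $s_j$ at $a^j$, and the $\eta_j$ are fixed cut-off functions with disjoint supports, equal to $1$ near $a^j$. Let $\Phi_s$ be the flow of $Y_s$ at time one. For small $s$, $\Phi_s$ is a rotation near each pole, and
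\[
s\mapsto a(s):=\Phi_s(a)=(\exp_{a^j}s_j)_j
\]
is a chart of $\mc C$. For $\delta\in\C^4$ we define on $E(a)\otimes\C$ the Hermitian form
\begin{equation}\label{eq:B}
B_\delta(u,v):=\pi\sum_{j=1}^4\Big(c_j(u)\overline{b_j(v)}\,\delta_j+b_j(u)\overline{c_j(v)}\,\bar\delta_j\Big),
\end{equation}
which is real on $E(a)$. The next lemma is a version of known formulas, see \cite{AF,AN,TW2}.

\begin{lemma}\label{l:first}
Let $m=\dim E(a)$. For small $s$, the first $m$ eigenvalues at $a(s)$ are the eigenvalues of a real symmetric matrix $A(s)$ depending smoothly on $s$. The derivative $dA(0)\delta$ is the matrix of $B_\delta$ in an orthonormal basis of $E(a)$. Moreover, if $u\in E(a)$ has unit $L^2$ norm, the Rayleigh quotient of $u\circ\Phi_s^{-1}$ is
\begin{equation}\label{eq:ray}
\la_1(a)+B_s(u,u)+O(|s|^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\la=\la_1(a)$. Pulling back the Dirichlet form and the $L^2$ product by $\Phi_s$, we obtain forms $q_s,m_s$ on $H_a$ which depend smoothly on $s$. By perturbation theory \cite{Kato}, the span of the first $m$ eigenfunctions has a smooth $m_s$-orthonormal basis $v_s^1,\dots,v_s^m$. Let $A_{lk}(s):=q_s(v_s^l,v_s^k)$, and let a dot denote the derivative at $0$ in the direction $\delta$. Then $\dot A$ is the matrix of $\dot q-\la\dot m$ on $E(a)$. Hence \eqref{eq:ray} follows once $\dot A$ is identified.

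We differentiate the equations satisfied by $v_s^l\circ\Phi_s^{-1}$. With $u^l=v^l_0$ and $Y=Y_\delta$, we obtain
\begin{equation}\label{eq:euler}
(-\Delta-\la)(\dot v^l-Yu^l)=\sum_k\dot A_{lk}u^k\quad\text{in }M_a.
\end{equation}
The section $(\Delta+\la)Yu^l$ vanishes near the poles, where $Y$ is a Killing field, and $\dot v^l\in H_a$. We may therefore test \eqref{eq:euler} with an eigenfunction. By Green's formula, the form associated with $\dot A$ is
\[
\int_{\Sp}(\Delta+\la)(Yu)\,\bar v\,dS=\sum_{j}\lim_{r\to0^+}\int_{|\z|=r}\big(Yu\,\partial_r\bar v-\bar v\,\partial_r(Yu)\big)\,|d\z| .
\]
Near $a^j$ we have $Yu=\frac12\big(c_j(u)\delta_j\z^{-1/2}+b_j(u)\bar\delta_j\bar\z^{-1/2}\big)+O(|\z|^{1/2})$. So the right hand side equals \eqref{eq:B}.
\end{proof}

In particular, $\la_1$ is locally Lipschitz on $\mc C$.

\subsection{A rough upper bound}

\begin{lemma}\label{l:two}
For every $a\in\mc C$ we have $\la_1(a)<2$.
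\end{lemma}

\begin{proof}
Let $P(z)=\prod_j(z-z_j)$. The field $Z:=\sqrt{P(z)}\,\partial_z$ is a holomorphic vector field on $M_a$ with coefficients in $\mc I_a$; it is regular at $z=\infty$ since $P$ has degree four. We view $Z$ as a $\C^3$-valued section. Its components $Z^l$ belong to $H_a\otimes\C$.

If $D$ is the covariant derivative of the sphere, the Gauss and Bochner formulas give
\[
\sum_l|\nabla Z^l|^2=|DZ|^2+|Z|^2,\qquad \tfrac12\Delta|Z|^2=|DZ|^2-|Z|^2\quad\text{in }M_a.
\]
Since $|Z|^2$ is Lipschitz, integration produces no terms at the poles. Hence $\sum_l\int|\nabla Z^l|^2=2\sum_l\int|Z^l|^2$, and $\la_1(a)\le2$.

If equality held, we would have $-\Delta Z^l=2Z^l$ for all $l$. As $\sum_lx_lZ^l=0$ and $-\Delta x_l=2x_l$, it would follow that $0=\Delta\sum_lx_lZ^l=2\dive Z$. This is impossible, because $\dive Z$ is unbounded near the poles.
\end{proof}

\section{Multiplicity of the first eigenvalue}\label{s:mult}

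\subsection{Nodal sets}
We use Courant's argument in the following form. Let $h$ be a real ground state on a connected surface. Then the set of the regular interior points where $h\ne0$ is connected. Indeed, if $G$ is one of its components, $h\chi_G$ is again a minimizer of the Rayleigh quotient. Hence $h\chi_G$ is analytic and coincides with $h$.

This will be combined with a topological fact, which is a variant of the arguments in \cite{HHOO}.

\begin{lemma}\label{l:top}
Consider a sphere with finitely many disjoint holes, each being a point or a smooth closed disc, and a flat real line bundle outside the holes. Let $h$ be a continuous section without zeros over a connected open set $G$.

Let $y$ be a boundary point of a hole, and consider a sector with vertex $y$ which does not meet the holes, apart from $y$. Suppose that the sector contains $k+1$ segments issuing from $y$ and otherwise lying in $G$, on which, in angular order, $h$ has alternating signs. Then there are at least $k$ other holes.
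\end{lemma}

\begin{proof}
The segments are slits of $G$ and do not disconnect it. So we can extend them to arcs in $G\cup\{y\}$ which join $y$ to a common point of $G$ and are otherwise disjoint. These arcs divide the sphere into $k+1$ Jordan domains. Of these, $k$ lie between consecutive segments in the given sector, and they do not meet the hole containing $y$.

Suppose that one of these $k$ domains, say $R$, contains no hole. Then the bundle is trivial over $\overline R\setminus\{y\}$, and $h$ has constant sign on the connected set $\partial R\setminus\{y\}$. This contradicts the alternation of signs.
\end{proof}

\begin{lemma}\label{l:order}
If $u\in E(a)$ and $c_j(u)=d_j(u)=0$ for some $j$, then $u=0$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{eq:series}, the leading term of $u$ at $a^j$ is a multiple of $r^{n+1/2}\cos\big((n+\frac12)\theta-\theta_0\big)$ with $n\ge2$, where $\z=re^{i\theta}$. Then $u$ has alternating signs on five short segments in a sector of opening less than $2\pi$. By Lemma \ref{l:top} there would be four other poles.
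\end{proof}

\subsection{Folding the sphere}\label{ss:fold}
Let $\Pi$ be a great circle, $\sigma$ the reflection across it, and $S$ one of the closed hemispheres bounded by $\Pi$. We assume that $\sigma$ does not exchange two distinct poles, and we denote by $\nu$ the number of poles outside $\Pi$.

For $x\in S$ such that neither $x$ nor $\sigma x$ is a pole, there are two linear isometries $\iota:(\mc I_a)_{\sigma x}\to(\mc I_a)_x$. The pairs $(x,\iota)$ form a double cover of the set of such points. Its monodromy around an interior point $x$ is nontrivial if and only if exactly one of $x$ and $\sigma x$ is a pole. By our assumption, this happens at each of the $\nu$ omitted interior points. Filling in all the omitted points, we obtain a double cover
\[
\Sigma\to S\quad\text{branched at $\nu$ interior points},
\]
which we endow with the pulled back metric.

A small loop around a branch point covers its projection twice. Hence the pull-back of $\mc I_a$ has trivial monodromy there, and it extends to a flat line bundle on the whole of $\Sigma$.

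Over $\Pi$ we have $\iota=\pm\mathrm{id}$. Let $\Sigma_D$ be the part of $\partial\Sigma$ where $\iota=-\mathrm{id}$. Along $\partial\Sigma$, the sign of $\iota$ changes each time one passes over a pole lying on $\Pi$, because of the monodromy at that pole.

With $u\in H_a$ we associate the section
\begin{equation}\label{eq:fold}
h(x,\iota):=\frac{u(x)+\iota\,u(\sigma x)}{\sqrt2}
\end{equation}
on $\Sigma$. The two values of $h$ over $x$ are obtained from $u(x)$ and $u(\sigma x)$ by a locally constant orthogonal transformation. So the $L^2$ norm and the Dirichlet integral are preserved. The traces of $u$ from the two sides of $\Pi$ agree if and only if $h=0$ on $\Sigma_D$.

Thus \eqref{eq:fold} is an isomorphism of $H_a$ onto the space of the sections of finite energy on $\Sigma$ which vanish on $\Sigma_D$. It identifies $E(a)$ with the first eigenspace on $\Sigma$, with Dirichlet conditions on $\Sigma_D$ and Neumann conditions on the rest of the boundary.

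\begin{proposition}\label{p:rigid}
If $\dim E(a)\ge3$, then $a\in\mc T$.
\end{proposition}

\begin{proof}
Let $\Pi$ be a great circle through two of the poles. We claim that $\sigma$ exchanges the other two. If it does not, the construction above applies with $\nu\le2$.

If $\nu=0$, then $\Sigma$ consists of two discs. On each of them the bundle is trivial and the first eigenvalue is simple. Hence $\dim E(a)\le2$, a contradiction.

If $\nu=1$ or $\nu=2$, then $\Sigma$ is a disc or an annulus. Let $y\in\Pi\cap M_a$. Since $\dim E(a)\ge3$, some $u\in E(a)\setminus\{0\}$ vanishes at $y$ together with its derivative along $\Pi$. Let $h$ be as in \eqref{eq:fold}.

Near $(y,\mathrm{id})$, $h$ is the restriction of the local eigenfunction $(u+u\circ\sigma)/\sqrt2$. This function is even across $\Pi$ and vanishes at $y$ with its gradient. It is not identically zero, as $\Sigma$ is connected and $h\not\equiv0$. Hence, in polar coordinates centred at $y$,
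\[
h=\kappa r^n\cos(n\theta)+O(r^{n+1}),\quad 0\le\theta\le\pi,\qquad\text{with }\kappa\ne0\text{ and }n\ge2 .
\]
So $h$ has alternating signs on three short segments entering $\Sigma$ from $(y,\mathrm{id})$. Since $h$ is a ground state, Lemma \ref{l:top} applies with $k=2$. It shows that $\Sigma$ has at least three boundary circles, a contradiction. The claim is proved.

Let $\{i,j,k,l\}=\{1,2,3,4\}$. Applying the claim to a great circle through $a^k$ and $a^l$, we find $|a^i-a^k|=|a^j-a^k|$. Therefore all six mutual distances are equal.
\end{proof}

\section{The second variation at a local maximum}\label{s:second}

By Lemma \ref{l:two} we can write $\la_1(a)=\alpha(\alpha+1)$ with $0<\alpha<1$. If $\psi\in E(a)\otimes\C$, then $\Psi(x):=|x|^\alpha\psi(x/|x|)$ is harmonic in $\R^3$ outside the four rays through the poles. For $v\in\C^3$, the derivative $\partial_v\Psi=v\cdot\nabla\Psi$ is harmonic and homogeneous of degree $\alpha-1$. Hence its restriction $w$ to the sphere satisfies
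\begin{equation}\label{eq:lower}
-\Delta w=\alpha(\alpha-1)w\quad\text{in }M_a.
\end{equation}
Here and below the dot is the complex bilinear product. In a coordinate at $a^j$,
\begin{equation}\label{eq:w}
w=\alpha\,(v\cdot x)\psi+V_j\,\partial_\z\psi+\widetilde V_j\,\partial_{\bar\z}\psi ,
\end{equation}
where $V_j\partial_\z+\widetilde V_j\partial_{\bar\z}$ is the tangential part of $v$. The function $V_j$ is holomorphic in $\z$, $\widetilde V_j$ is antiholomorphic, both depend $\C$-linearly on $v$, and
\begin{equation}\label{eq:VV}
V_j(0)\widetilde V_j(0)=v\cdot v-(v\cdot a^j)^2.
\end{equation}

\begin{lemma}\label{l:noinv}
If $\psi\ne0$ and $v\in\C^3\setminus\{0\}$, then $\partial_v\Psi\not\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $\partial_v\Psi=0$. Note that, if $n\ne0$ and $n\cdot n=0$, the real and imaginary parts of $n$ are independent. So $n\cdot x$ vanishes at only two points of $\Sp$.

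Assume first that $v\cdot v=0$. We insert in \eqref{eq:w} the first nonzero term of the series \eqref{eq:series} of $\psi$ at $a^j$. It follows that $V_j(0)=0$ or $\widetilde V_j(0)=0$. By \eqref{eq:VV}, $v\cdot a^j=0$ for all four poles, which is impossible.

We may therefore assume that $v\cdot v=1$. Choose $n_1,n_2$ orthogonal to $v$, with $n_1\cdot n_1=n_2\cdot n_2=0$ and $n_1\cdot n_2=1$. The Laplacian of $\R^3$ is $\partial_v^2+2\partial_{n_1}\partial_{n_2}$. Hence $\Psi_1:=\partial_{n_1}\Psi$ is annihilated by $\partial_v$ and $\partial_{n_2}$, so that $\nabla\Psi_1$ is parallel to $n_2$. By Euler's identity, $(n_2\cdot x)^{1-\alpha}\Psi_1$ is locally constant where $n_2\cdot x\ne0$.

Take a pole with $n_2\cdot a^j\ne0$. Near it, $(n_2\cdot x)^{1-\alpha}$ is single valued, whereas $\Psi_1$ has monodromy $-1$. So $\Psi_1$ vanishes there, and everywhere by analyticity. This contradicts the first case, applied to $n_1$.
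\end{proof}

\begin{proposition}\label{p:triple}
If $a$ is a local maximum point of $\la_1$, then $\dim E(a)\ge3$.
\end{proposition}

\begin{proof}
We assume that $\dim E(a)\le2$ and reach a contradiction in three steps.

\smallskip\noindent\textbf{Step 1.} There exist $\psi\in E(a)\otimes\C$, $\psi\neq0$, and a coordinate at each pole such that
\begin{equation}\label{eq:chiral}
b_j(\psi)=0\quad\text{for all }j=1,\dots,4.
\end{equation}

By Lemma \ref{l:first}, no form $B_\delta$ is positive definite on $E(a)$. These forms make up a linear space, which we separate from the open cone of positive definite forms. We obtain $u_1,u_2\in E(a)$, not both zero, such that $B_\delta(u_1,u_1)+B_\delta(u_2,u_2)=0$ for all $\delta$. With $\psi:=u_1+iu_2$, this reads
\[
B_\delta(\psi,\psi)=2\pi\re\sum_jc_j(\psi)\overline{b_j(\psi)}\,\delta_j=0\quad\text{for all }\delta\in\C^4.
\]
Hence, at each pole, $c_j(\psi)=0$ or $b_j(\psi)=0$. Replacing $\z$ with $\bar\z$ where necessary, we obtain \eqref{eq:chiral}.

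From now on these coordinates identify $T_a\mc C$ with $\C^4$. We write $c_j=c_j(\psi)$ and $e_j=e_j(\psi)$, and we say that $a^j$ is \emph{active} if $c_j\ne0$.

\smallskip\noindent\textbf{Step 2.} If there are at least three active poles, then $e_j=0$ at every active pole.

Since $b_j(\bar\psi)=\bar c_j$, the sections $\psi,\bar\psi$ are independent, and so they form a basis of $E(a)\otimes\C$. By \eqref{eq:B} and \eqref{eq:chiral},
\[
B_\delta(\psi,\psi)=B_\delta(\bar\psi,\bar\psi)=0,\qquad B_\delta(\psi,\bar\psi)=\pi\sum_jc_j^2\delta_j .
\]
Thus $B_\delta$ is a multiple of the $L^2$ product if and only if it vanishes, that is, if and only if $\delta$ belongs to the complex hyperplane
\[
T:=\Big\{\delta\in\C^4:\ \sum_jc_j^2\delta_j=0\Big\}.
\]
As $T$ has real codimension two, the traceless part of the $2\times2$ matrix $A(s)$ is a submersion at $0$. Therefore the configurations near $a$ with a double first eigenvalue form a smooth manifold $\mc D$, with tangent space $T$ at $a$. The restriction of $\la_1$ to $\mc D$ is smooth and has a local maximum at $a$. Let $\mc H\le0$ be its Hessian.

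For $a(s)\in\mc D$, choose complex ground states $\psi_s$ such that $v_s:=\psi_s\circ\Phi_s$ depends smoothly on $s$ and $v_0=\psi$. Near the poles $\Phi_s$ is a rotation. So $v_s$ has an expansion \eqref{eq:exp} there, whose coefficients are smooth in $s$, as they can be read from the Fourier coefficients on a fixed small circle. We apply Lemma \ref{l:first} at $a(s)$, in the coordinates $\z\circ\Phi_s^{-1}$. For $\delta'$ tangent to $\mc D$ at $a(s)$, it gives
\[
d\la_1(\delta')=2\pi\|\psi_s\|_{L^2}^{-2}\re\sum_jc_j(v_s)\overline{b_j(v_s)}\,\delta_j'.
\]
Let a dot denote the derivative at $s=0$ in a direction $\delta\in T$. Since $\dot\la_1=0$, the section $\dot v$ solves the eigenvalue equation near the poles. Normalizing $\|\psi\|_{L^2}=1$ and using \eqref{eq:chiral}, we obtain
\begin{equation}\label{eq:H}
\mc H(\delta,\delta')=2\pi\re\sum_jc_j\,\overline{b_j(\dot v)}\,\delta_j'\quad\text{for all }\delta'\in T.
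\end{equation}

Let $X$ be a Killing field of $\Sp$, and let $\xi\in\C^4$ be the vector of its values at the poles. Rotations preserve the spectrum, so $\xi\in T$. Hence also $\delta:=i\xi\in T$, and we compute $b_j(\dot v)$ for this direction. Let $Y=Y_\delta$. As in \eqref{eq:euler}, $\dot v-Y\psi$ solves the eigenvalue equation in $M_a$, and so does $X\psi$. Near $a^j$,
\begin{align*}
iX\psi-Y\psi&=(iX^\z-Y^\z)\,\partial_\z\psi+\big(i\overline{X^\z}-\overline{Y^\z}\big)\,\partial_{\bar\z}\psi\\
&=\kappa_j\z^{1/2}+3i\,e_j\bar\xi_j\,\bar\z^{1/2}+O(|\z|^{3/2})
\end{align*}
for some $\kappa_j\in\C$. Here we used \eqref{eq:chiral}, the fact that $iX^\z-Y^\z$ is holomorphic and vanishes at $0$, and the fact that the second coefficient equals $2i\bar\xi_j$ at $0$.

It follows that $\dot v-Y\psi+iX\psi$ has finite energy. So it equals $\gamma'\psi+\gamma\bar\psi$ for some $\gamma',\gamma\in\C$. Comparing the coefficients of $\bar\z^{1/2}$, we find
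\[
b_j(\dot v)=\gamma\bar c_j-3i\,e_j\bar\xi_j .
\]
The term containing $\gamma$ does not contribute to \eqref{eq:H}, by the definition of $T$. Therefore
\begin{equation}\label{eq:H2}
\mc H(i\xi,\delta')=6\pi\re\Big(i\sum_jc_j\bar e_j\,\xi_j\,\delta_j'\Big)\quad\text{for all }\delta'\in T.
\end{equation}

Let $\xi^1,\xi^2,\xi^3$ correspond to the rotations $X_1,X_2,X_3$ about the coordinate axes. Since $\sum_lX_l\otimes X_l$ is the inverse of the metric, we have $\sum_l(\xi^l_j)^2=0$ for each $j$. Then \eqref{eq:H2} yields
\[
\sum_{l=1}^3\mc H(i\xi^l,i\xi^l)=0.
\]
As $\mc H\le0$, each $i\xi^l$ lies in the kernel of $\mc H$. Hence \eqref{eq:H2} vanishes for every Killing field $X$. Since $T$ is a complex hyperplane, there exists $\mu(X)\in\C$ such that
\[
c_j\bar e_j\,\xi_j=\mu(X)\,c_j^2\quad\text{for all }j.
\]
Given an active pole $a^j$, choose an active pole $a^l\ne\pm a^j$, and let $X$ be the rotation about $a^l$. From $\xi_l=0$ we get $\mu(X)=0$, and from $\xi_j\ne0$ we get $e_j=0$.

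\smallskip\noindent\textbf{Step 3.} There exists $v\in\C^3\setminus\{0\}$ such that $\partial_v\Psi=0$.

We select at most two poles. If at most two poles are active, we select the active ones. Otherwise we orient $\Sp$ so that at most two of the coordinates of Step 1 are negatively oriented, and we select the corresponding poles. Let $v\ne0$ be such that $V_j(0)=0$ at the selected poles, and let $w$ be as in \eqref{eq:w}.

At a selected or inactive pole, $w=O(|\z|^{1/2})$ and $\nabla w=O(|\z|^{-1/2})$. At any other pole, $\z$ is positively oriented and $e_j=0$ by Step 2. There we have
\[
w=\tfrac12c_jV_j(0)\,\z^{-1/2}+\kappa_j'\z^{1/2}+O(|\z|^{3/2}),\qquad \partial_{\bar\z}w=O(|\z|^{1/2}),
\]
for some $\kappa'_j\in\C$. In all cases $w\in L^2$, and $|w|\,|\bar\partial w|$ is bounded.

In a positively oriented coordinate $z$ we have $\partial_z(\bar w\,\partial_{\bar z}w)=\bar w\,\partial_z\partial_{\bar z}w+|\partial_{\bar z}w|^2$. We integrate this identity outside the discs of radius $r$ about the poles. The boundary terms are $O(r)$. Letting $r\to0^+$ and using \eqref{eq:lower}, we obtain
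\[
\alpha(\alpha-1)\int_{\Sp}|w|^2\,dS=4\int_{\C}|\partial_{\bar z}w|^2\,dx\,dy\ge0 .
\]
Since $0<\alpha<1$, we conclude that $w=0$. This proves Step 3, which contradicts Lemma \ref{l:noinv}.
\end{proof}

\section{The tetrahedral configuration}\label{s:tetra}

\subsection{Existence of a maximum}
We first rule out collisions.

\begin{proposition}\label{p:exist}
If two poles are at distance at most $\e$, then $\la_1(a)\le\frac34+O(1/|\log\e|)$ as $\e\to0^+$, uniformly in $a$. Moreover $\sup_{\mc C}\la_1>\frac34$, and the supremum is attained.
\end{proposition}

\begin{proof}
The complement of a half great circle has first Dirichlet eigenvalue $\frac34$. Up to a rotation, its eigenfunction is the bounded function $\varphi=\re(x_1+ix_2)^{1/2}$.

Suppose that $a^1,a^2$ are at distance at most $\e$. We apply \eqref{eq:cut} to the union of the closed disc of radius $\e$ about $a^1$ and of a half great circle containing $a^3,a^4$. We use the test function $\eta\varphi$, where $\eta$ is a logarithmic cut-off between the radii $\e$ and $\sqrt\e$. The first claim follows from
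\[
\int_{\Sp}\Big(|\nabla(\eta\varphi)|^2-\tfrac34\eta^2\varphi^2\Big)dS=\int_{\Sp}\varphi^2|\nabla\eta|^2\,dS=O(1/|\log\e|).
\]

Now let the poles be equally spaced on the equator. By Subsection \ref{ss:fold}, $\la_1(a)$ is the first eigenvalue of a hemisphere, with Dirichlet conditions on two opposite quarters of the equator and Neumann conditions elsewhere. Its positive eigenfunction $h(\theta,\phi)$ is $\pi$-periodic in the longitude $\phi$. It does depend on $\phi$, being positive on the Neumann arcs. Hence $h(\theta,\phi/2)$ has a strictly smaller Rayleigh quotient. This function vanishes on half of the equator, so by even reflection its quotient is at least $\frac34$. Thus $\la_1(a)>\frac34$.

Consequently, maximizing sequences stay in a compact subset of $\mc C$, and the supremum is attained.
\end{proof}

By Propositions \ref{p:exist}, \ref{p:triple} and \ref{p:rigid}, and since all regular tetrahedra are congruent, we have proved that
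\begin{equation}\label{eq:sofar}
\begin{gathered}
\text{the local and the global maximum points of $\la_1$ are exactly the points of $\mc T$,}\\
\text{and }\dim E(a)\ge3\text{ for all }a\in\mc T .
\end{gathered}
\end{equation}

\subsection{The ground states}
Let $a\in\mc T$. We extend the positive first Dirichlet eigenfunction of a face by odd reflection across the edges. There are three changes of sign around each vertex, so we obtain an eigenfunction $U\in H_a$ with eigenvalue $\beta(\beta+1)$; this is the tetrahedral eigenfunction of \cite{TW1}. It has exactly three nodal lines at each pole. Hence $c_j(U)=0$ and $d_j(U)\ne0$.

We extend $U$ homogeneously of degree $\beta$, and for $v\in\R^3$ we let $w_v:=\partial_vU|_{\Sp}$. As in \eqref{eq:lower} and \eqref{eq:w}, $w_v$ belongs to $H_a$ and satisfies
\begin{equation}\label{eq:wv}
-\Delta w_v=\Lambda w_v,\qquad c_j(w_v)=\tfrac32\,d_j(U)\,\tau_j(v),
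\end{equation}
where $\tau_j(v)\in\C$ is the projection of $v$ on $T_{a^j}\Sp$. In particular, $v\mapsto w_v$ is injective.

\begin{proposition}\label{p:tetra}
If $a\in\mc T$, then $\la_1(a)=\Lambda$ and $E(a)=\{w_v:v\in\R^3\}$.
\end{proposition}

\begin{proof}
Let $\Gamma_1$ be the union of the three edges at $a^1$. Choose the coordinate $\z=re^{i\theta}$ at $a^1$ so that they correspond to $\theta=0,\pm2\pi/3$. Let $E_0:=\{u\in E(a):c_1(u)=0\}$. By \eqref{eq:sofar} we have $E_0\ne\{0\}$, and by Lemma \ref{l:order} the map $d_1:E_0\to\C$ is injective.

The symmetries of the tetrahedron fixing $a^1$ lift to $\mc I_a$ and act on $E_0$. The rotation by $2\pi/3$ multiplies $d_1$ by $\pm1$, so it preserves the nodal set of every element of $E_0$. The reflection $u(r,\theta)\mapsto u(r,-\theta)$ conjugates $d_1$. Hence $E_0$ is spanned by its elements with $d_1\in\R$, which are even in $\theta$, and by those with $d_1\in i\R$, which are odd in $\theta$.

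Since $u(r,\theta+2\pi)=-u(r,\theta)$, an even element vanishes for $\theta=\pi$. By analyticity and rotation, it vanishes on three half great circles from $a^1$ to $-a^1$. These disconnect the sphere, so that the element is zero. Therefore $\dim E_0=1$, and $\dim E(a)=3$.

The generator of $E_0$ is odd in $\theta$, so it vanishes on $\Gamma_1$. Together with \eqref{eq:cut}, this gives
\[
\la_1(a)=\la^D(\Sp\setminus\Gamma_1).
\]

We trivialize $\mc I_a$ outside $\Gamma_1$ in such a way that $U>0$ in the three faces containing $a^1$ and $U<0$ in the fourth face. Let $w=w_{a^1}$. The planes through the origin and the edges of $\Gamma_1$ contain $a^1$, so $w=0$ on $\Gamma_1$. The plane through the origin and any other edge separates $a^1$ from the fourth face, so $w\ge0$ on such an edge.

Since $\Lambda<\beta(\beta+1)$, the maximum principle holds for $-\Delta-\Lambda$ in each face, and it gives $w\ge0$. Thus $w$ is a nontrivial nonnegative Dirichlet eigenfunction of $\Sp\setminus\Gamma_1$. It follows that $\la^D(\Sp\setminus\Gamma_1)=\Lambda$. The description of $E(a)$ follows from \eqref{eq:wv} and $\dim E(a)=3$.
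\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mult}]
It suffices to combine Propositions \ref{p:rigid} and \ref{p:tetra}.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{t:any}]
Fix $a\in\mc T$. By \eqref{eq:B} and \eqref{eq:wv},
\[
Q_\delta(v):=B_\delta(w_v,w_v)=\frac{9\pi}2\re\sum_jd_j(U)^2\,\tau_j(v)^2\,\delta_j
\]
is a traceless quadratic form on $\R^3$. As $\delta_j$ varies, the $j$-th term runs over all the traceless forms on the plane $T_{a^j}\Sp$.

A form orthogonal to every $Q_\delta$ is thus a multiple of $|v|^2$ on each of these four planes. The multiples agree, because the planes meet pairwise along lines. A quadratic form vanishing on three distinct planes is zero, so such a form is a multiple of $|v|^2$ on $\R^3$. Hence $\delta\mapsto Q_\delta$ maps $\C^4\simeq\R^8$ onto the five-dimensional space of traceless forms. Its kernel has dimension three and contains the infinitesimal rotations. So it is the tangent space of $\mc T$.

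Up to a rotation and a factor, the six vectors $a^i-a^j$, $i<j$, are parallel to $(1,\pm1,0)$, $(1,0,\pm1)$ and $(0,1,\pm1)$. The values of a traceless form at these vectors determine the form and have zero sum. By compactness, there exists $c'>0$ such that
\begin{equation}\label{eq:neg}
\min_{i<j}Q_s(a^i-a^j)\le-c'|s|\quad\text{for every $s$ orthogonal to $\mc T$ at $a$}.
\end{equation}

Let $v=a^i-a^j$. The section $w_v$ vanishes on the edge from $a^i$ to $a^j$, since $v$ lies in the plane of that edge. In the two adjacent faces, $U$ is even across the plane $v^\perp$. So $w_v$ also vanishes on the two medians which join the midpoint of that edge to the other two poles. The union $\Gamma$ of these three arcs is connected and contains all the poles.

Then $|w_v|\circ\Phi_s^{-1}$ vanishes on the connected set $\Phi_s(\Gamma)$, which contains the poles $a(s)$. Choosing $i,j$ according to \eqref{eq:neg}, and using \eqref{eq:cut} and \eqref{eq:ray}, we obtain
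\[
\la_1^\rho(a(s))\le\Lambda-c|s|
\]
for all $\rho$ and all small $s$ orthogonal to $\mc T$, with $c>0$ independent of $\rho$ and $s$.

Every configuration close to $\mc T$ has the form $a(s)$, where $a$ is its nearest point in $\mc T$, $s$ is orthogonal to $\mc T$, and $|s|$ is the distance from $\mc T$. The constants do not depend on $a\in\mc T$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
The inequality, the equality case and the statement on local maxima follow from \eqref{eq:sofar} and Proposition \ref{p:tetra}.

In a neighbourhood of $\mc T$, the first inequality in \eqref{eq:stab} follows from Theorem \ref{t:any}, and the second from the Lipschitz continuity of $\la_1$. Outside this neighbourhood, $\la_1$ is positive and its supremum is strictly smaller than $\Lambda$, by continuity and Proposition \ref{p:exist}. There $\dist(\cdot,\mc T)$ lies between two positive constants, so \eqref{eq:stab} holds on the whole of $\mc C$.
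\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} L. Abatangelo and V. Felli, \emph{Sharp asymptotic estimates for eigenvalues of Aharonov-Bohm operators with varying poles}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{AN} L. Abatangelo and M. Nys, \emph{On multiple eigenvalues for Aharonov-Bohm operators in planar domains}, Nonlinear Anal. 169 (2018).
\bibitem{BNHHO} V. Bonnaillie-No\"el, B. Helffer and T. Hoffmann-Ostenhof, \emph{Aharonov-Bohm Hamiltonians, isospectrality and minimal partitions}, J. Phys. A 42 (2009).
\bibitem{BNNNT} V. Bonnaillie-No\"el, B. Noris, M. Nys and S. Terracini, \emph{On the eigenvalues of Aharonov-Bohm operators with varying poles}, Anal. PDE 7 (2014).
\bibitem{CH} J. Chen and S. He, \emph{On the existence and rigidity of critical $\Z_2$ eigenvalues}, arXiv preprint (2024).
\bibitem{DS} J. Dahne and B. Salvy, \emph{Computation of tight enclosures for Laplacian eigenvalues}, SIAM J. Sci. Comput. 42 (2020).
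\bibitem{EI} A. El Soufi and S. Ilias, \emph{Laplacian eigenvalue functionals and metric deformations on compact manifolds}, J. Geom. Phys. 58 (2008).
\bibitem{FNOS} V. Felli, B. Noris, R. Ognibene and G. Siclari, \emph{Quantitative spectral stability for Aharonov-Bohm operators with many coalescing poles}, arXiv preprint (2023).
\bibitem{FNS} V. Felli, B. Noris and G. Siclari, \emph{On Aharonov-Bohm operators with multiple colliding poles of any circulation}, arXiv preprint (2024).
\bibitem{GR} \emph{Generic regularity of $\Z/2$ harmonic one-forms at the Morgan-Shalen boundary}, arXiv:2612.46148.
\bibitem{HHS} A. Haydys, S. He and W. A. Salm, \emph{Deformation rigidity for $\Z/2$ eigensections}, arXiv:2604.17044.
\bibitem{HHOO} B. Helffer, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and M. P. Owen, \emph{Nodal sets for groundstates of Schr\"odinger operators with zero magnetic field in non simply connected domains}, Comm. Math. Phys. 202 (1999).
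\bibitem{HHO} B. Helffer and T. Hoffmann-Ostenhof, \emph{On a magnetic characterization of spectral minimal partitions}, J. Eur. Math. Soc. 15 (2013).
\bibitem{HHOT} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini, \emph{On spectral minimal partitions: the case of the sphere}, in: Around the research of Vladimir Maz'ya III, Springer, 2010.
\bibitem{JLNP} D. Jakobson, M. Levitin, N. Nadirashvili and I. Polterovich, \emph{Spectral problems with mixed Dirichlet-Neumann boundary conditions: isospectrality and beyond}, J. Comput. Appl. Math. 194 (2006).
\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1995.
\bibitem{LS} H. B. Lawson and J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973).
\bibitem{Le} C. L\'ena, \emph{Eigenvalues variations for Aharonov-Bohm operators}, J. Math. Phys. 56 (2015).
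\bibitem{MPS} M. Michetti, L. Provenzano and A. Savo, \emph{Isoperimetric inequalities and sharp upper bounds for Aharonov-Bohm eigenvalues on surfaces}, arXiv:2604.11718.
\bibitem{NT} B. Noris and S. Terracini, \emph{Nodal sets of magnetic Schr\"odinger operators of Aharonov-Bohm type and energy minimizing partitions}, Indiana Univ. Math. J. 59 (2010).
\bibitem{TW1} C. H. Taubes and Y. Wu, \emph{Examples of singularity models for $\Z/2$ harmonic 1-forms and spinors in dimension three}, arXiv preprint (2020).
\bibitem{TW2} C. H. Taubes and Y. Wu, \emph{Topological aspects of $\Z/2\Z$ eigenfunctions for the Laplacian on $S^2$}, J. Differential Geom. 128 (2024).
\end{thebibliography}

\end{document}
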